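\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\ep}{\epsilon}
\newcommand{\trans}{^{\mathsf{T}}}
\newcommand{\parabold}[1]{\par\medskip\noindent\textbf{#1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bba}{\mathbf{a}}\newcommand{\bbb}{\mathbf{b}}\newcommand{\bbe}{\mathbf{e}}
\newcommand{\bbp}{\mathbf{p}}\newcommand{\bbq}{\mathbf{q}}\newcommand{\bbs}{\mathbf{s}}
\newcommand{\bbu}{\mathbf{u}}\newcommand{\bbv}{\mathbf{v}}\newcommand{\bbx}{\mathbf{x}}
\newcommand{\bby}{\mathbf{y}}\newcommand{\bbz}{\mathbf{z}}
\newcommand{\bbA}{\mathbf{A}}\newcommand{\bbB}{\mathbf{B}}\newcommand{\bbC}{\mathbf{C}}
\newcommand{\bbG}{\mathbf{G}}\newcommand{\bbH}{\mathbf{H}}\newcommand{\bbI}{\mathbf{I}}
\newcommand{\bbJ}{\mathbf{J}}\newcommand{\bbK}{\mathbf{K}}\newcommand{\bbL}{\mathbf{L}}
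\newcommand{\bbP}{\mathbf{P}}\newcommand{\bbT}{\mathbf{T}}\newcommand{\bbU}{\mathbf{U}}
\newcommand{\bbZ}{\mathbf{Z}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}

\begin{document}
\title{Matrix Domination and Chaos of Learning\\ via a Single Trace}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Learning in games can be very sensitive to its starting point. Cheung and Tao~\cite{CT2020} showed that this happens well outside the class of zero-sum games. The leading coefficient of volume change under Multiplicative Weights Update (MWU) is everywhere non-negative exactly when the zero-sum part of a bimatrix game dominates its coordination part, and domination with a margin makes MWU Lyapunov chaotic.

We give a short, self-contained proof. The coefficient is a trace involving two Laplacians of weighted complete graphs. Writing each Laplacian as a sum over its edges produces the domination inequalities, one per term. The same trace yields their linear-program criterion and their local equivalence for multi-player games. The Lyapunov exponents printed in the 2020 preprint lack a factor $\delta^2$, where $\delta$ is a lower bound on the strategy probabilities. We refute the printed values and prove the theorems with the optimal powers of $\delta$.
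\end{abstract}

\section{Introduction}

When several agents train against each other, their updates form a non-linear dynamical system. Regret bounds describe its time-averages, but do not tell us whether two nearly identical runs will stay close. This paper revisits a theorem which says that in a large family of games they will not.

\parabold{Chaos.}
A system is \emph{Lyapunov chaotic} if small errors in its starting point can be amplified exponentially. Cheung and Piliouras~\cite{CP2019} proved this for MWU in non-trivial zero-sum games by following the volume of a set of starting points. A step of size $\ep$ multiplies volume locally by about $1+C\ep^2$, where $C$ depends on the game and the current strategies. So chaos occurs wherever $C$ has a positive lower bound.

\parabold{Game Decomposition.}
Every bimatrix game splits as $(\bbA,\bbB)=(\bbZ,-\bbZ)+(\bbC,\bbC)$. The main result of Cheung and Tao~\cite[Theorems 7 and 9]{CT2020} is that $C\ge0$ everywhere if and only if $\bbZ$ \emph{dominates} $\bbC$, a condition on $2\times2$ submatrices, and that a margin in just one submatrix gives chaos away from the boundary.

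Their proof rewrites $C$ in terms of expectations, and expands these to show that $C$ is additive over the decomposition (their Lemma 4). A second expansion, in four random indices, verifies a sum-of-squares formula for zero-sum games (their Observation 8). Necessity uses a perturbation estimate, and the passage from $C$ to chaos is quoted from~\cite{CP2019}. We know of no simpler proof in the literature.

\parabold{Our Contributions.}
We keep the Jacobian of MWU in matrix form. Then $C$ is a trace, and one substitution gives
\[
C~=~\sum_{2\times2\text{ subgames }R} w_R\cdot\big(\bbZ[R]^2-\bbC[R]^2\big),
\]
where $w_R$ is a product of four probabilities and $\bbK[R]$ is the alternating sum of the four entries of $\bbK$ in $R$ (Lemma~\ref{lem:rect}). Domination says that each term is non-negative, and it is necessary because each term can be isolated on a face of the strategy space. The formula is equivalent to Lemma 4 and Observation 8 of~\cite{CT2020} together; the simplification is in its derivation, which needs neither the expectation form nor the two expansions. Continuity replaces the perturbation estimate. The volume argument remains that of~\cite{CP2019}, and we write it out in full. The whole proof consists of Lemmas~\ref{lem:chaos} and~\ref{lem:rect} and the few lines under Theorem~\ref{thm:main}, and assumes only calculus and linear algebra.

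\smallskip\noindent\emph{The exponents.}
Our hypotheses and regions of chaos are those of~\cite{CT2020}, but our exponents carry an additional factor $\delta^2$. This is unavoidable: Proposition~\ref{pr:sharp} gives $3\times3$ games for which the printed exponents are false and ours are tight up to a constant.\footnote{All statement numbers and constants attributed to~\cite{CT2020} are those of the August 2020 preprint. We make no claim about the constants in the conference version.}

\smallskip\noindent\emph{Other consequences.}
We also recover the linear-program criterion (Theorem~\ref{thm:lp}) and the multi-player formulas for $C$ (Section~\ref{sec:multi}). We treat MWU only, the algorithm for which the main theorem is stated.

\parabold{Further Related Work.}
Volume preservation for the continuous-time counterpart of MWU is due to Eshel and Akin~\cite{EA1983}. General $2\times2$ games were already studied in~\cite{CP2019}, and optimistic MWU in~\cite{CP2020}. The product of matrices whose trace we take also appears in Hadiji and Sachs~\cite{HS2026}, who use its spectrum at fixed points to study the stability of optimistic MWU. Our substitution, Eqn.~\eqref{eq:laplacian}, is classical. It is the matrix form of Korkine's identity, which underlies Chebyshev's sum inequality~\cite{MPF1993}.

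\section{Preliminary}

We write $\bbe_j$ for a standard basis vector and $\one$ for the all-one vector. The symbol $\|\cdot\|$ denotes the Euclidean norm or its operator norm, and $B(\bbs,\rho)$ is an open ball.

\parabold{Bimatrix Games.}
The players have $n_1,n_2\ge2$ strategies and payoff matrices $\bbA,\bbB\in\rr^{n_1\times n_2}$. The zero-sum and coordination parts of the game are $\bbZ=\frac12(\bbA-\bbB)$ and $\bbC=\frac12(\bbA+\bbB)$.

\parabold{MWU in Games.}
The state is a pair $\bbs=(\bbp,\bbq)\in\rr^{n_1+n_2}$ of cumulative payoff vectors. It determines mixed strategies by $x_j=e^{p_j}/\sum_\ell e^{p_\ell}$ and $y_k=e^{q_k}/\sum_\ell e^{q_\ell}$, and every fully mixed pair $(\bbx,\bby)$ arises in this way. MWU with step-size $\ep>0$ iterates
\[
f(\bbs)=\bbs+\ep F(\bbs),\qquad F(\bbp,\bbq)=(\bbA\bby,\ \bbB\trans\bbx).
\]
The derivative of $\bbp\mapsto\bbx$ is $\bbL_\bbx:=\diag(\bbx)-\bbx\bbx\trans$, so the Jacobian of $F$ is
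\begin{equation}\label{eq:J}
\bbJ=\begin{bmatrix}\mathbf 0&\bbA\bbL_\bby\\ \bbB\trans\bbL_\bbx&\mathbf 0\end{bmatrix}.
\end{equation}
It has zero diagonal and is bounded on the whole state space. For $\delta>0$, let $S^\delta$ be the set of states at which all $x_j$ and $y_k$ are at least $\delta$.

\parabold{Lyapunov Chaos and Volume Analysis.}
We use the notion of chaos in~\cite[Definition 1]{CT2020}, with $f^t$ denoting the $t$-th iterate.\footnote{That definition is phrased for open sets and then applied to $S^\delta$. Our theorems and counterexamples hold both for $S^\delta$ and for its interior.}

\begin{definition}\label{def:chaos}
A map $f$ is \emph{Lyapunov chaotic} in $S\subset\rr^d$ with \emph{Lyapunov exponent} $\gamma>0$ if the following holds for some $\lambda>0$. For each $\bbs\in S$, each sufficiently small $\rho>0$, and each $t$ such that $f^\tau(B(\bbs,\rho))\subset S$ for $0\le\tau\le t$,
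\begin{equation}\label{eq:chaos}
\sup_{\bbs'\in B(\bbs,\rho)}\|f^t(\bbs')-f^t(\bbs)\|~\ge~\lambda\rho\, e^{\gamma t}.
\end{equation}
\end{definition}

The next lemma is the volume argument of Cheung and Piliouras.

\begin{lemma}\label{lem:chaos}
Let $F:\rr^d\to\rr^d$ be smooth, with a bounded Jacobian $\bbJ$ whose diagonal is zero. Put $C=-\frac12\tr(\bbJ^2)$. If $\inf_S C>c>0$, then for all sufficiently small $\ep>0$, the map $f(\bbs)=\bbs+\ep F(\bbs)$ is Lyapunov chaotic in $S$ with exponent $c\ep^2/d$.
\end{lemma}

\begin{proof}
Let $M=\sup\|\bbJ\|$ and $\ep<1/M$. Then $\|f(\bbs)-f(\bbs')\|\ge(1-\ep M)\|\bbs-\bbs'\|$, so $f$ is injective with invertible derivative. Expansion in principal minors gives
\[
\det(\bbI+\ep\bbJ)=1-\ep^2\sum_{a<b}J_{ab}J_{ba}+O(\ep^3)=1+C\ep^2+O(\ep^3),
\]
where the implied constant depends only on $M$ and $d$. For small $\ep$, the determinant is therefore at least $e^{c\ep^2}$ throughout $S$.

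Take $B=B(\bbs,\rho)$ and $t$ as in Definition~\ref{def:chaos}. Changing variables $t$ times yields $\vol f^t(B)\ge e^{c\ep^2t}\vol B$. If $D$ is the supremum in~\eqref{eq:chaos}, then $f^t(B)$ lies in a closed ball of radius $D$. Hence $(D/\rho)^d\ge e^{c\ep^2t}$, which is~\eqref{eq:chaos} with $\lambda=1$.
\end{proof}

For the Jacobian~\eqref{eq:J}, the function $C$ is
\begin{equation}\label{eq:trace}
C_{(\bbA,\bbB)}~=~-\tr\big(\bbA\bbL_\bby\bbB\trans\bbL_\bbx\big).
\end{equation}
This is the function of the same name in~\cite{CT2020}: in coordinates it reads
\[
-\sum_{j,k}x_jy_k\,(A_{jk}-[\bbA\bby]_j)\,(B_{jk}-[\bbB\trans\bbx]_k).
\]

\section{Bimatrix Games}\label{sec:bimatrix}

Section~\ref{sec:tool} evaluates the trace~\eqref{eq:trace} and gives an example. Section~\ref{sec:results} derives the two characterizations of chaotic games.

\subsection{A Tool for Analyzing Bimatrix Games}\label{sec:tool}

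A \emph{rectangle} $R$ consists of two rows $j<j'$ and two columns $k<k'$. Put $\bbu_R=\bbe_j-\bbe_{j'}$, $\bbv_R=\bbe_k-\bbe_{k'}$ and $w_R=x_jx_{j'}y_ky_{k'}$. For a matrix $\bbK$, let
\[
\bbK[R]~:=~\bbu_R\trans\bbK\bbv_R~=~K_{jk}+K_{j'k'}-K_{jk'}-K_{j'k}.
\]

\begin{lemma}\label{lem:rect}
In every bimatrix game,
\[
C_{(\bbA,\bbB)}~=~-\sum_R w_R\,\bbA[R]\,\bbB[R]~=~\sum_R w_R\big(\bbZ[R]^2-\bbC[R]^2\big).
\]
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{eq:laplacian}
\bbL_\bbx=\sum_{j<j'}x_jx_{j'}\,(\bbe_j-\bbe_{j'})(\bbe_j-\bbe_{j'})\trans,
\end{equation}
since both sides have off-diagonal entries $-x_jx_{j'}$ and zero row sums. Substitute this and its analogue for $\bbL_\bby$ into~\eqref{eq:trace}:
\[
C_{(\bbA,\bbB)}=-\sum_R w_R\tr\big(\bbA\bbv_R\bbv_R\trans\bbB\trans\bbu_R\bbu_R\trans\big)
=-\sum_R w_R\,\bbA[R]\,\bbB[R].
\]
The second form follows from $\bbA=\bbZ+\bbC$ and $-\bbB=\bbZ-\bbC$.
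\end{proof}

A matrix of the form $T_{jk}=g_j+h_k$ is called \emph{trivial}. It has $\bbT[R]=0$ for all $R$, so adding trivial matrices to $\bbA$ and $\bbB$ leaves $C_{(\bbA,\bbB)}$ unchanged. This is Lemma 5 of~\cite{CT2020}.

\parabold{A Simple Example.}
Let $K_{jk}=jk$, so that $\bbK[R]=(j'-j)(k'-k)\ge1$. Consider any game whose payoffs are within $1/16$ of those of $(\bbK,-\bbK)$. It has $|\bbZ[R]|\ge3/4$ and $|\bbC[R]|\le1/4$ for every $R$, so $C_{(\bbA,\bbB)}>0$ at every state. These games form a set of positive Lebesgue measure.

\subsection{Results for Bimatrix Games}\label{sec:results}

\subsubsection{First Characterization: Matrix Domination}

\begin{definition}[\cite{CT2020}]
$\bbZ$ \emph{dominates} $\bbC$ if $|\bbZ[R]|\ge|\bbC[R]|$ for every rectangle $R$. For $\theta>0$, it \emph{$\theta$-dominates} $\bbC$ if, in addition, $|\bbZ[R]|\ge|\bbC[R]|+\theta$ for at least one $R$.
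\end{definition}

\begin{theorem}[{\cite[Theorems 7 and 9]{CT2020}}, exponent corrected]\label{thm:main}
Let $(\bbA,\bbB)$ be a bimatrix game.
\begin{enumerate}
\item[(a)] $C_{(\bbA,\bbB)}\ge0$ at every state if and only if $\bbZ$ dominates $\bbC$.
\item[(b)] If $\bbZ$ $\theta$-dominates $\bbC$, then for each $\delta>0$ and all sufficiently small $\ep$, MWU is Lyapunov chaotic in $S^\delta$ with exponent $\frac{\theta^2\delta^4}{2(n_1+n_2)}\ep^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Under domination, every term in Lemma~\ref{lem:rect} is non-negative. Conversely, suppose the sum is non-negative for all fully mixed $(\bbx,\bby)$. Being a polynomial, it is then non-negative for all mixed $(\bbx,\bby)$ by continuity. Take $\bbx$ uniform on the two rows of $R$ and $\bby$ uniform on its two columns. Only the term of $R$ survives, so $\bbZ[R]^2\ge\bbC[R]^2$.

(b) On $S^\delta$, every term is non-negative and one is at least $\delta^4\theta^2$. Apply Lemma~\ref{lem:chaos} with $c=\theta^2\delta^4/2$.
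\end{proof}

This completes the proof of the main theorem. The exponent printed in~\cite{CT2020} has $\delta^2$ in place of $\delta^4$. That value is valid when $\delta\le1/4$ and \emph{every} rectangle has margin $\theta$, as in our example with $\theta=1/2$. In that case, on $S^\delta$,
\[
C_{(\bbA,\bbB)}\ge\theta^2\sum_Rw_R\ge\theta^2x_1(1-x_1)\,y_1(1-y_1)\ge\tfrac9{16}\theta^2\delta^2,
\]
and Lemma~\ref{lem:chaos} applies with $c=\theta^2\delta^2/2$.

\subsubsection{Second Characterization: Linear Program}

The linear program of~\cite{CT2020} computes $r(\bbK)=\min_{\bbT\text{ trivial}}\max_{j,k}|K_{jk}-T_{jk}|$. This is half the distance from triviality used in~\cite{CP2019,CP2020}. Appendix~\ref{app} deduces the following bounds, which are Lemma 10 of~\cite{CT2020}, from the trace~\eqref{eq:trace}.

\begin{lemma}\label{lem:lp}
For every matrix $\bbK$, we have $\delta^2r(\bbK)^2\le\sum_Rw_R\,\bbK[R]^2\le r(\bbK)^2$ on $S^\delta$.
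\end{lemma}

\begin{theorem}[{\cite[Theorem 11]{CT2020}}, exponent corrected]\label{thm:lp}
Suppose $\theta,\delta>0$ and $\delta^2r(\bbZ)^2\ge r(\bbC)^2+\theta^2\delta^2$. Then for all sufficiently small $\ep$, MWU is Lyapunov chaotic in $S^\delta$ with exponent $\frac{\theta^2\delta^2}{2(n_1+n_2)}\ep^2$.
\end{theorem}

\begin{proof}
Lemmas~\ref{lem:rect} and~\ref{lem:lp} give $C_{(\bbA,\bbB)}\ge\theta^2\delta^2$ on $S^\delta$. Apply Lemma~\ref{lem:chaos} with $c=\theta^2\delta^2/2$.
\end{proof}

\subsubsection{Tightness of the Exponents}

The next proposition, also proved in Appendix~\ref{app}, bounds the actual separation of trajectories. Hence no other method can improve the powers of $\delta$ above.

\begin{proposition}\label{pr:sharp}
For each $0<\delta\le1/20$ there are two $3\times3$ games with the following properties for all $\ep>0$.
\begin{enumerate}
\item[(a)] The first satisfies the hypothesis of Theorem~\ref{thm:main}(b) with $\theta=1$, and every Lyapunov exponent of MWU in $S^\delta$ is at most $8\delta^4\ep^2$.
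\item[(b)] The second satisfies the hypothesis of Theorem~\ref{thm:lp} with $\theta=1/4$, and every Lyapunov exponent of MWU in $S^\delta$ is at most $2\delta^2\ep^2$.
\end{enumerate}
\end{proposition}

For these games, Theorems 9 and 11 of~\cite{CT2020} assert the exponents $\delta^2\ep^2/12$ and $\ep^2/192$ respectively. Both are too large, since $8\delta^2\le1/50$ and $2\delta^2\le1/200$.

\section{Multi-Player Games}\label{sec:multi}

Consider an $N$-player game $\bbG$ in which Player $i$ has $n_i$ strategies and plays $\bbx_i$. The $i$-th block $F_i$ of the MWU vector field lists the expected payoffs of her strategies, and does not depend on $\bbx_i$. Let $\bbU^{ik}$ be her payoff matrix against Player $k$, averaged over the mixed strategies of everyone else. Then $F_i=\bbU^{ik}\bbx_k$, so $\bbJ$ is bounded, with zero diagonal blocks and off-diagonal blocks $\bbU^{ik}\bbL_{\bbx_k}$. Therefore
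\begin{equation}\label{eq:multi}
C_\bbG=-\tfrac12\tr(\bbJ^2)=-\sum_{i<k}\tr\big(\bbU^{ik}\bbL_{\bbx_k}\bbU^{ki}\bbL_{\bbx_i}\big)=\sum_{i<k}C_{(\bbU^{ik},(\bbU^{ki})\trans)}.
\end{equation}

\parabold{Graphical Games.}
In a graphical game $\bbH$, Player $i$ receives $\sum_{k\ne i}\bbx_i\trans\bbH^{ik}\bbx_k$. Each row of $\bbU^{ik}-\bbH^{ik}$ is constant, so this matrix is trivial and $C_\bbH=\sum_{i<k}C_{(\bbH^{ik},(\bbH^{ki})\trans)}$. Suppose each pair of players plays a game satisfying the hypothesis of Theorem~\ref{thm:main}(b) or Theorem~\ref{thm:lp}. Then $C_\bbH\ge\binom N2\theta^2\delta^4$ wherever all probabilities are at least $\delta$. For small $\ep$, Lemma~\ref{lem:chaos} gives chaos there with exponent $N(N-1)\theta^2\delta^4\ep^2/(4\sum_in_i)$. This is Theorem 12 of~\cite{CT2020}, with the same correction as before.

\parabold{Local Equivalence.}
Fix a state of a general game $\bbG$, and define a graphical game by setting $\bbH^{ik}$ to the value of $\bbU^{ik}$ there. By~\eqref{eq:multi} and the formula for $C_\bbH$, we have $C_\bbG=C_\bbH$ at that state. This is Theorem 13 of~\cite{CT2020}.

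\parabold{Potential Games.}
In a potential game, each player's payoff is a common potential plus a term independent of her own strategy. Let $\bbP^{ik}$ be the potential averaged over all players except $i$ and $k$. Both $\bbU^{ik}$ and $(\bbU^{ki})\trans$ differ from $\bbP^{ik}$ by trivial matrices, so the $(i,k)$ term of~\eqref{eq:multi} is $-\sum_Rw_R\,\bbP^{ik}[R]^2$. Thus $C_\bbG$ is non-positive and depends on the game only through its potential. This is Lemma 15 of~\cite{CT2020}.

\appendix

\section{Remaining Proofs in Section~\ref{sec:bimatrix}}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:lp}]
Let $Q(\bbK)=\sum_Rw_R\,\bbK[R]^2$, which is unchanged when a trivial matrix is added to $\bbK$. In the positive semidefinite order, $\mathbf 0\preceq\bbL_\bbx\preceq\diag(\bbx)$, and likewise for $\bby$. The trace of a product of two positive semidefinite matrices is monotone in each factor. So Lemma~\ref{lem:rect}, applied to $(\bbK,-\bbK)$, gives
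\[
Q(\bbK)=\tr\big(\bbK\bbL_\bby\bbK\trans\bbL_\bbx\big)\le\tr\big(\bbK\diag(\bby)\bbK\trans\diag(\bbx)\big)=\sum_{j,k}x_jy_kK_{jk}^2,
\]
with equality if $\bbK\bby=\mathbf 0$ and $\bbK\trans\bbx=\mathbf 0$.

For the upper bound, apply this to $\bbK-\bbT$, where $\bbT$ attains $r(\bbK)$. For the lower bound, apply it to $\bbK'=(\bbI-\one\bbx\trans)\bbK(\bbI-\bby\one\trans)$, for which equality holds. As $\bbK-\bbK'$ is trivial, some entry of $\bbK'$ has absolute value at least $r(\bbK)$. Its weight $x_jy_k$ is at least $\delta^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:sharp}]
Let $\eta=2\delta$ and $\bbz=(\eta,1-2\eta,\eta)$. For $m\in\{1,3\}$, set
\[
\bba=\bbe_1-\eta\one,\qquad\bbb=\bbe_m-\eta\one,\qquad\bbA=\bba\bba\trans,\qquad\bbB=-\bbb\bbb\trans.
\]
Choose a state $\bbs^*$ with $\bbx=\bby=\bbz$. It is interior to $S^\delta$, and it is fixed by $f$ because $\bba\trans\bbz=\bbb\trans\bbz=0$. Put $\kappa=\bba\trans\bbL_\bbz\bbb=(\bbL_\bbz)_{1m}$. By~\eqref{eq:J}, the range of $\bbJ=\bbJ(\bbs^*)$ lies in the span of $(\bba,\mathbf 0)$ and $(\mathbf 0,\bbb)$, and $\bbJ$ maps
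\[
(\bba,\mathbf 0)\mapsto-\kappa\,(\mathbf 0,\bbb),\qquad(\mathbf 0,\bbb)\mapsto\kappa\,(\bba,\mathbf 0).
\]
So its non-zero eigenvalues are $\pm\mathrm i\kappa$, and $\bbI+\ep\bbJ$ has spectral radius $\sqrt{1+\ep^2\kappa^2}$.

Suppose Definition~\ref{def:chaos} holds with constants $\lambda,\gamma$, and fix $t$. By continuity, all sufficiently small balls around $\bbs^*$ stay in the interior of $S^\delta$ for $t$ steps. Dividing~\eqref{eq:chaos} by $\rho$ and letting $\rho\to0$ gives $\|(\bbI+\ep\bbJ)^t\|\ge\lambda e^{\gamma t}$. Now take $t$-th roots and let $t\to\infty$. The spectral radius formula yields
\[
\gamma\le\tfrac12\ln(1+\ep^2\kappa^2)\le\ep^2\kappa^2/2.
\]

(a) Take $m=3$. Then $\kappa=-\eta^2$, so $\gamma\le8\delta^4\ep^2$. For a rectangle with $\bbu_R=\bbu$ and $\bbv_R=\bbv$, we have $\bbA[R]=u_1v_1$ and $\bbB[R]=-u_3v_3$. Hence $\bbZ[R]^2-\bbC[R]^2=u_1u_3v_1v_3$, which vanishes unless $R$ has rows $1,3$ and columns $1,3$. That rectangle has $\bbZ[R]=1$ and $\bbC[R]=0$. Thus $\bbZ$ $1$-dominates $\bbC$.

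(b) Take $m=1$. Then $\kappa=\eta(1-\eta)$, so $\gamma\le2\delta^2\ep^2$. Here $\bbC=\mathbf 0$, and the same rectangle has $(\bbZ-\bbT)[R]=1$ for every trivial $\bbT$. This forces $r(\bbZ)\ge1/4$, so the hypothesis of Theorem~\ref{thm:lp} holds with $\theta=1/4$.
\end{proof}

\end{document}
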